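\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\weakto}{\rightharpoonup}
\numberwithin{equation}{section}

\begin{document}

\title[Critical Hardy potential by rearrangement]{Scalar field equations with a
critical Hardy potential: a short proof by rearrangement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Bieganowski and Strzelecki on ground
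states and non-radial solutions of
$$
-\Delta u-\frac{(N-2)^2}{4|x|^2}u=g(u)\quad\mbox{in }\R^N\setminus\{0\},
$$
where $N\ge3$ and $g$ is a nonlinearity of Berestycki--Lions type. Both
solutions are found by maximizing one dilation invariant quotient. For the
ground state, compactness comes from a pointwise bound and dominated
convergence. Palais--Smale sequences, profile decompositions and the problem at
infinity are not needed. The proof also yields a radial ground state of constant
sign when $g$ is not odd.
\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the equation
\begin{equation}\label{eq:main}
-\Delta u-\frac{a^2}{|x|^2}\,u=g(u)\quad\mbox{in }\R^N\setminus\{0\},
\qquad N\ge3,\quad a:=\frac{N-2}{2}.
\end{equation}
Since $a^2$ is the sharp constant in Hardy's inequality, the form
$$
\xi(u):=\int_{\R^N}|\nabla u|^2-a^2\frac{u^2}{|x|^2}\,dx,\qquad u\in H^1(\R^N),
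$$
is nonnegative, but it does not control the Dirichlet integral. The energy space
is therefore larger than $H^1(\R^N)$, and translations do not act on it.

Without the potential, least energy solutions were constructed by Coleman,
Glaser and Martin \cite{CGM} and by Berestycki and Lions \cite{BL}, who combined
constrained minimization with symmetrization. Non-radial solutions go back to
Bartsch and Willem \cite{BW}. For general nonlinearities they were found by
Mederski \cite{Med}, and other proofs are due to Jeanjean and Lu \cite{JL} and to
Lu and Liu \cite{LuLiu}. Hardy potentials with a constant below $a^2$ were
treated by Li, Li and Tang \cite{LLT}. For the critical constant and power
nonlinearities, see Trachanas and Zographopoulos \cite{TZ} and Mukherjee, Nam and
Nguyen \cite{MNN}; the latter obtain the ground state by optimizing a
Hardy--Gagliardo--Nirenberg inequality.

The critical constant with a general nonlinearity was settled by Bieganowski and
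Strzelecki \cite{BS}. They construct a Poho\v{z}aev--Palais--Smale sequence at
the mountain pass level, prove a profile decomposition for it, and exclude the
profiles at infinity by comparison with $-\Delta u=g(u)$. This scheme was
extended to periodic coefficients in \cite{BKS}. Minimax arguments in symmetric
subspaces give infinitely many solutions under further assumptions on $g$
\cite{BS2}. Our aim is to prove the two theorems of \cite{BS}, in full, by a
direct argument.

The assumptions are those of \cite{BS}. With $2^*:=\frac{2N}{N-2}$ and
$G(s):=\int_0^sg$, they read
\begin{itemize}
\item[(G1)] $g\in C(\R,\R)$;
\item[(G2)] $-\infty<\liminf_{s\to0}g(s)/s\le\limsup_{s\to0}g(s)/s=-\ell<0$;
\item[(G3)] $g(s)=o(|s|^{p-1})$ as $|s|\to\infty$, for some $p\in(2,2^*)$;
\item[(G4)] $G(\zeta_0)>0$ for some $\zeta_0>0$.
\end{itemize}
Let $X^1=X^1(\R^N)$ be the completion of $H^1(\R^N)$ in the norm
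$\|u\|^2:=\xi(u)+\|u\|_2^2$. We extend $\xi$ to $X^1$ by continuity and put
$$
V(u):=\int_{\R^N}G(u)\,dx,\qquad J(u):=\tfrac12\xi(u)-V(u),\qquad
\cM:=\{u\in X^1\setminus\{0\}:\ \xi(u)=2^*V(u)\}.
$$
A \emph{solution} is a function $u\in X^1$ that satisfies \eqref{eq:main} in the
sense of distributions or, equivalently, a critical point of $J$. A
\emph{ground state} is a nontrivial solution with the least value of $J$.

\begin{Th}[{\cite[Theorem 1.1]{BS}}]\label{Th:1}
Assume (G1)--(G4).
\begin{enumerate}
\item[(a)] Equation \eqref{eq:main} has a nontrivial solution $u_0$ with
$J(u_0)>0$.
\item[(b)] This solution minimizes $J$ on $\cM$. All nontrivial solutions lie in
$\cM$, so $u_0$ is a ground state.
\item[(c)] All solutions are in $C^{1,\alpha}_{\loc}(\R^N\setminus\{0\})$ for
some $\alpha\in(0,1)$.
\item[(d)] If $g$ is H\"older continuous, all solutions are in
$C^2(\R^N\setminus\{0\})$.
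\item[(e)] If $g$ is odd, $u_0$ can be chosen nonnegative, radial, radially
nonincreasing and of class $C^2(\R^N\setminus\{0\})$.
\item[(f)] If $g(s)\ge0$ for all large $s$, no nontrivial nonnegative solution
lies in $H^1(\R^N)$.
\end{enumerate}
\end{Th}

For the second theorem let $N\ge4$, fix an integer $2\le M\le N/2$, and write
$x=(x_1,x_2,x_3)\in\R^M\times\R^M\times\R^{N-2M}$. Put
$\tau x:=(x_2,x_1,x_3)$ and $\cO:=\cO(M)\times\cO(M)\times\mathrm{id}$, and let
$$
X_\tau:=\{u\in X^1:\ u\circ\tau=-u\},\qquad
X^1_\cO:=\{u\in X^1:\ u\circ A=u\mbox{ for all }A\in\cO\}.
$$

\begin{Th}[{\cite[Theorem 1.2]{BS}}]\label{Th:2}
Let $N\ge4$, and let $g$ be odd and satisfy (G1)--(G4). Then \eqref{eq:main} has
a solution $u_1\in\cM\cap X_\tau\cap X^1_\cO$ with
$$
J(u_1)=\inf_{\cM\cap X_\tau\cap X^1_\cO}J\ge2\inf_\cM J>0 .
$$
This solution is neither radial nor a ground state.
\end{Th}

We obtain both solutions as maximizers of $V(u)/\xi(u)^{N/(N-2)}$, which is the
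scale-free form of the constrained problem of \cite{CGM,BL}. Three observations
make their method work in $X^1$ under (G1)--(G4). First, by convexity it suffices
to consider functions of one sign, so we may symmetrize even if $g$ is not odd.
Second, the radial monotone functions in the unit ball of $X^1$ lie below one
fixed function of $L^p(\R^N)$. This gives the embedding $X^1\subset L^p(\R^N)$
and all the compactness needed for Theorem \ref{Th:1}. Third, a maximizing
sequence is bounded once it is dilated so that $\xi(u)=\|u\|_2^2$. For Theorem
\ref{Th:2}, Steiner symmetrization replaces Schwarz symmetrization. Beyond
textbook facts on Sobolev spaces, we use only the classical rearrangement
inequalities and interior estimates for the Laplacian. The proofs of (e) and (f)
give slightly more than is stated; see Remarks \ref{R:radial} and \ref{R:sign}.

The individual devices are known. The substitution $v=|x|^au$ was combined with
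symmetrization by Brezis and V\'azquez \cite{BV}, and we use it in the
cylindrical form of, e.g., \cite{CW}. The embedding also follows from Frank's
inequality \cite{Frank}. Splitting into positive and negative parts is used in
\cite{BJM} to show that least energy solutions do not change sign, and
normalizing an optimizing sequence by scaling is familiar from \cite{Wei}.
Spherical means, on which our proof of (f) rests, are a standard tool for
inverse-square potentials, cf.\ \cite{BDT}. Lemma \ref{L:steiner} is a
compactness result of the type found by Lions \cite{Lions82,Lions84}. Finally,
we follow the ideas of \cite{BS} for the local regularity, the Poho\v{z}aev
identity, the inclusion $X_\tau\subset H^1(\R^N)$ and the factor $2$ in Theorem
\ref{Th:2}. All of these are proved below.

Section \ref{sect:2} describes $X^1$ and contains the pointwise bound. Section
\ref{sect:3} treats the maximization problem, which gives $u_0$ in Section
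\ref{sect:4}. The proof of Theorem \ref{Th:1} is finished in Section
\ref{sect:5}, and Theorem \ref{Th:2} is proved in Section \ref{sect:6}.

We write $\|\cdot\|_r$ for the norm of $L^r(\R^N)$ and $C$ for positive
constants. Throughout,
$$
q:=\frac{N}{N-2}=\frac{2^*}{2}=1+\frac1a .
$$

\section{Functional setting}\label{sect:2}

Let $Z:=\R\times\Sph$. Given a function $u$ on $\R^N\setminus\{0\}$, we always
denote by $v$ its Emden--Fowler transform
$$
v(t,\theta):=e^{at}u(e^t\theta),\qquad(t,\theta)\in Z .
$$
For $x=e^t\theta$ we have $dx=e^{Nt}\,dt\,d\theta$ and, as $N=2a+2$,
\begin{equation}\label{eq:change}
|\nabla u|^2\,dx=\big((v_t-av)^2+|\nabla_\theta v|^2\big)\,dt\,d\theta,\qquad
\frac{u^2}{|x|^2}\,dx=v^2\,dt\,d\theta .
\end{equation}

\begin{Lem}\label{L:space}
The space $X^1$ embeds continuously into $L^2(\R^N)$ and into
$H^1_{\loc}(\R^N\setminus\{0\})$, and $C_0^\infty(\R^N\setminus\{0\})$ is dense
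in it. For $u\in X^1$,
\begin{equation}\label{eq:xi}
\xi(u)=\int_Zv_t^2+|\nabla_\theta v|^2\,dt\,d\theta .
\end{equation}
Moreover, $\xi(u)>0$ if $u\ne0$, and $u\in H^1(\R^N)$ if and only if
$v\in L^2(Z)$.
\end{Lem}

\begin{proof}
For $u\in C_0^\infty(\R^N\setminus\{0\})$, \eqref{eq:xi} follows from
\eqref{eq:change} and $\int_Zvv_t=0$. These functions are dense in $H^1(\R^N)$
because $N\ge3$, hence also in $X^1$. Thus $u\mapsto(u,\nabla v)$ extends to an
isometry of $X^1$ into $L^2(\R^N)\times L^2(Z)$. In the limit, the second
component is still the distributional gradient of the transform of the first.
This proves \eqref{eq:xi} and the two embeddings.

If $\xi(u)=0$, then $u=c|x|^{-a}$, which is square integrable only for $c=0$. If
$u\in H^1(\R^N)$, then $v\in L^2(Z)$ by Hardy's inequality. Conversely, if
$v\in L^2(Z)$, then \eqref{eq:change} gives
$u\in H^1(\R^N\setminus\{0\})=H^1(\R^N)$.
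\end{proof}

We recall the rearrangement inequalities. Let $1\le k\le N$ and
$x=(y,z)\in\R^{N-k}\times\R^k$. For $0\le w\in H^1(\R^N)$, let
$w^\sharp(y,\cdot)$ be the symmetric decreasing rearrangement of $w(y,\cdot)$.
Then $w^\sharp$ is equimeasurable with $w$, belongs to $H^1(\R^N)$, and
$$
\|\nabla w^\sharp\|_2\le\|\nabla w\|_2,\qquad
\int_{\R^N}\frac{(w^\sharp)^2}{|x|^2}\,dx\ge\int_{\R^N}\frac{w^2}{|x|^2}\,dx .
$$
The first is the P\'olya--Szeg\H{o} inequality (see \cite[Lemma 7.17]{LL} for
$k=N$ and \cite{BrSo} for all $k$). The second is the Hardy--Littlewood
inequality \cite[Theorem 3.4]{LL}, applied for each $y$. Hence
\begin{equation}\label{eq:rearr}
\xi(w^\sharp)\le\xi(w).
\end{equation}
When $k=N$ we write $w^*$ for $w^\sharp$. Only functions in $H^1(\R^N)$ will be
rearranged.

Let $\cR$ be the set of radial $u\in X^1$ such that either $u$ or $-u$ is
nonnegative and radially nonincreasing.

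\begin{Lem}\label{L:bound}
The embedding $X^1\subset L^p(\R^N)$ is continuous. Every sequence in $\cR$ that
is bounded in $X^1$ has a subsequence converging in $L^p(\R^N)$.
\end{Lem}

\begin{proof}
Let $u\in\cR$. By monotonicity, $|B(0,|x|)|\,u(x)^2\le\|u\|_2^2$. In particular
the transform $v=v(t)$ satisfies $|v(0)|\le C\|u\|$, and \eqref{eq:xi} gives
$$
|v(t)|\le|v(0)|+|t|^{1/2}\|v'\|_{L^2(\R)}\le C(1+|t|^{1/2})\|u\| .
$$
Therefore
\begin{equation}\label{eq:h}
|u(x)|\le C\|u\|\,h(x),\qquad
h(x):=\begin{cases}
|x|^{-a}\big(1+\big|\log|x|\big|^{1/2}\big),&|x|<1,\\
|x|^{-N/2},&|x|\ge1,
\end{cases}
\end{equation}
and $h\in L^p(\R^N)$ because $2<p<2^*$.

For any $u\in H^1(\R^N)$, we apply \eqref{eq:h} to $|u|^*$ and use
\eqref{eq:rearr} to get $\|u\|_p\le C\|h\|_p\|u\|$. This extends to $X^1$ by
density. A bounded sequence in $\cR$ has an a.e.\ convergent subsequence, by
Lemma \ref{L:space} and Rellich's theorem. By \eqref{eq:h} and dominated
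convergence, that subsequence converges in $L^p(\R^N)$.
\end{proof}

\section{Variational setting}\label{sect:3}

Conditions (G1)--(G3) give, for all $s\in\R$,
\begin{equation}\label{eq:growth}
|g(s)|\le C(|s|+|s|^{p-1}),\qquad G(s)\le-\frac\ell4s^2+C_0|s|^p .
\end{equation}
So $V$ is of class $C^1$ on $L^2(\R^N)\cap L^p(\R^N)$, and $J$ is of class $C^1$
on $X^1$. Since $C_0^\infty(\R^N\setminus\{0\})$ is dense in $X^1$, the critical
points of $J$ are exactly the distributional solutions of \eqref{eq:main} in
$X^1$.

The dilation $u\mapsto u(\cdot/\lambda)$ multiplies $\xi(u)$ by $\lambda^{N-2}$,
and it multiplies $V(u)$ and $\|u\|_2^2$ by $\lambda^N$. It therefore preserves
the quotient
$$
Q(u):=\frac{V(u)}{\xi(u)^q},\qquad u\in X^1\setminus\{0\}.
$$
Moreover, every $u\ne0$ has a dilate with $\xi(u)=\|u\|_2^2$. By
\eqref{eq:growth} and Lemma \ref{L:bound},
\begin{equation}\label{eq:rho}
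Q(u)\le\frac{C\rho^p-\frac\ell4\rho^2}{\rho^{2^*}}\qquad
\mbox{if }\ \xi(u)=\|u\|_2^2=\rho^2,\ \rho>0 .
\end{equation}
The right-hand side is negative for small $\rho$ and tends to $0$ as
$\rho\to\infty$. In particular $Q$ is bounded above. For $S\subset X^1$ we put
$K(S):=\sup_{S\setminus\{0\}}Q$.

\begin{Prop}\label{P:max}
Let $Y$ be a closed subspace of $X^1$ and let $S\subset Y$, both invariant under
dilations. Suppose that
\begin{itemize}
\item[(i)] $K(S)=K(Y)>0$;
\item[(ii)] every sequence in $S$ that is bounded in $X^1$ has a subsequence
converging in $L^p(\R^N)$.
\end{itemize}
Then $J|_Y$ has a critical point $u\in\cM\cap Y$, which is an a.e.\ limit of
elements of $S$, and
\begin{equation}\label{eq:level}
J(u)=\inf_{\cM\cap Y}J=\frac1N\big(2^*K(Y)\big)^{-a}>0 .
\end{equation}
\end{Prop}

\begin{proof}
Put $K:=K(Y)$ and choose $u_n\in S$ with $Q(u_n)\to K$ and
$\xi(u_n)=\|u_n\|_2^2=\rho_n^2$. As $K>0$, \eqref{eq:rho} keeps $\rho_n$ away
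from $0$ and $\infty$. Along a subsequence, $\rho_n\to\rho>0$, $u_n\weakto u$ in
$Y$, and $u_n\to u$ in $L^p(\R^N)$ and a.e. Fatou's lemma for the nonnegative
functions $C_0|u_n|^p-G(u_n)$ and the weak lower semicontinuity of $\xi$ give
$$
V(u)\ge\lim_{n\to\infty}V(u_n)=K\rho^{2q}>0,\qquad\xi(u)\le\rho^2 .
$$
Hence $u\ne0$ and $Q(u)=K$.

Dilate $u$ so that $2^*K\xi(u)^{q-1}=1$. Then $2^*V(u)=2^*K\xi(u)^q=\xi(u)$, so
$u\in\cM$. The functional $K\xi^q-V$ is nonnegative on $Y$ and vanishes at $u$.
Therefore
$$
0=qK\xi(u)^{q-1}\xi'(u)-V'(u)=\tfrac12\xi'(u)-V'(u)=J'(u)\quad\mbox{on }Y .
$$
Finally, every $w\in\cM$ satisfies $2^*Q(w)=\xi(w)^{-1/a}$, and so
$J(w)=\frac1N\xi(w)=\frac1N(2^*Q(w))^{-a}$. This proves \eqref{eq:level}.
\end{proof}

\section{Existence of a solution}\label{sect:4}

\begin{proof}[Proof of Theorem \ref{Th:1}(a)]
We apply Proposition \ref{P:max} with $Y=X^1$ and $S=\cR$. Condition (ii) is
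contained in Lemma \ref{L:bound}, so it remains to check (i).

By (G4), $V(\zeta_0\mathbf 1_{B(0,1)})>0$. Mollifying, we find
$0\le w\in C_0^\infty(\R^N)$ with $V(w^*)=V(w)>0$. Thus $K(\cR)>0$. Now let
$u\in H^1(\R^N)$ and $u_\pm:=\max\{\pm u,0\}$, so that
$\xi(u)=\xi(u_+)+\xi(u_-)$. By equimeasurability, \eqref{eq:rearr} and $q>1$,
$$
V(u)=V(u_+^*)+V(-u_-^*)\le K(\cR)\big(\xi(u_+)^q+\xi(u_-)^q\big)
\le K(\cR)\,\xi(u)^q .
$$
By density, $K(X^1)=K(\cR)$. The proposition yields a solution $u_0\in\cM$ with
\begin{equation}\label{eq:ground}
J(u_0)=\inf_\cM J=\frac1N\big(2^*K(X^1)\big)^{-a}>0 .
\end{equation}
Being an a.e.\ limit of elements of $\cR$, $u_0$ belongs to $\cR$.
\end{proof}

\section{Further properties of solutions}\label{sect:5}

\subsection{Regularity away from the origin}

\begin{proof}[Proof of Theorem \ref{Th:1}(c) and (d)]
All local spaces below refer to $\R^N\setminus\{0\}$. A solution $u$ lies in
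$H^1_{\loc}\subset L^{2^*}_{\loc}$, and $|\Delta u|\le C(1+|u|^{p-1})$ on each
compact set. If $u\in L^r_{\loc}$ with $2^*\le r<\infty$, the
Calder\'on--Zygmund estimates \cite[Chapter 9]{GT} give
$u\in W^{2,r/(p-1)}_{\loc}$. By Sobolev's embedding,
$u\in L^{\tilde r}_{\loc}$ for each finite $\tilde r$ with
$$
\frac1{\tilde r}\ge\frac1r-\delta,\qquad\delta:=\frac2N-\frac{p-2}{2^*}>0 .
$$
After finitely many steps, $u\in W^{2,r}_{\loc}$ for all $r<\infty$. Hence
$u\in C^{1,\alpha}_{\loc}$ for all $\alpha\in(0,1)$. If $g$ is H\"older
continuous, then $\Delta u$ is locally H\"older continuous, and $u\in C^2$ by
Schauder's theory \cite[Chapter 4]{GT}.
\end{proof}

The transform $v$ of a solution thus lies in $W^{2,2}_{\loc}(Z)\cap C^1(Z)$.
Since $\Delta u+a^2|x|^{-2}u=e^{-(a+2)t}(v_{tt}+\Delta_\theta v)$, it satisfies
\begin{equation}\label{eq:cyl}
v_{tt}+\Delta_\theta v+e^{(a+2)t}g(e^{-at}v)=0\quad\mbox{a.e. in }Z .
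\end{equation}
The remaining parts of Theorem \ref{Th:1} follow from this equation.

\subsection{The minimizer is a ground state}

\begin{proof}[Proof of Theorem \ref{Th:1}(b)]
By \eqref{eq:ground}, we only have to show that $\xi(u)=2^*V(u)$ for every
solution $u$. The function
$$
E(t):=\int_{\Sph}\tfrac12v_t^2-\tfrac12|\nabla_\theta v|^2
+e^{Nt}G(e^{-at}v)\,d\theta
$$
is locally absolutely continuous. Differentiate it and integrate by parts on the
sphere. The terms containing $v_t$ cancel by \eqref{eq:cyl}, and we are left with
$$
E'(t)=\int_{\Sph}e^{Nt}\big(NG(u)-a\,g(u)u\big)\,d\theta,\qquad u=u(e^t\theta).
$$
By \eqref{eq:xi} and \eqref{eq:growth}, both $E$ and $E'$ are integrable on $\R$.
Hence $E(\pm\infty)=0$ and, using $J'(u)(u)=0$,
$$
0=\int_\R E'\,dt=NV(u)-a\int_{\R^N}g(u)u\,dx=NV(u)-a\,\xi(u).
$$
This is the claim, as $N/a=2^*$.
\end{proof}

\subsection{The radial ground state is a classical solution}

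\begin{proof}[Proof of Theorem \ref{Th:1}(e)]
We know that $u_0\in\cR$. Its transform depends only on $t$, so \eqref{eq:cyl}
shows that $v''$ is continuous. Hence $u_0\in C^2(\R^N\setminus\{0\})$. If $g$ is
odd, $-u_0$ is also a solution that minimizes $J$ on $\cM$, and we take the
nonnegative one of $\pm u_0$.
\end{proof}

\begin{Rem}\label{R:radial}
Oddness served only to choose the sign. Under (G1)--(G4) alone, $u_0$ is radial,
monotone, of constant sign and of class $C^2(\R^N\setminus\{0\})$.
\end{Rem}

\subsection{Nonnegative solutions have infinite Dirichlet integral}

\begin{proof}[Proof of Theorem \ref{Th:1}(f)]
Let $0\le u\in H^1(\R^N)$ be a solution. We show that $u=0$. By Lemma
\ref{L:space}, $v\in H^1(Z)$, so
$$
m(t):=\int_{\Sph}v(t,\theta)\,d\theta\ge0
$$
belongs to $H^1(\R)$. Thus $m$ is bounded, $m(-\infty)=0$, and $m'(t_k)\to0$ for
some sequence $t_k\to-\infty$. The sign assumption and \eqref{eq:growth} give
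$g(s)\ge-Cs$ for all $s\ge0$. Integrating \eqref{eq:cyl} over the sphere, we find
that $m\in C^2(\R)$ and
\begin{equation}\label{eq:m}
m''\le Ce^{2t}m .
\end{equation}
Put $\overline m(t):=\sup_{s\le t}m(s)$. Integrating \eqref{eq:m} over $(t_k,t)$
and letting $k\to\infty$ gives $m'\le Ce^{2t}\overline m$. A second integration
gives
$$
m(t)\le\Phi(t):=C\int_{-\infty}^te^{2s}\,\overline m(s)\,ds .
$$
Since $\Phi$ is nondecreasing, $\overline m\le\Phi$, and so
$\Phi'\le Ce^{2t}\Phi$. The nonnegative function $\Phi(t)\exp(-\frac C2e^{2t})$
is therefore nonincreasing, and it tends to $0$ as $t\to-\infty$. Hence $\Phi=0$,
$m=0$ and $u=0$.
\end{proof}

\begin{Rem}\label{R:sign}
Part (f) holds without the sign assumption on $g$. Indeed, let
$0\le u\in H^1(\R^N)$ be a solution, fix $T\in\R$, and put
$\beta:=2-a(p-2)\in(0,2)$. For $t\le T$ the functions $U(x):=e^{at}u(e^tx)$
satisfy $\|U\|_{2^*}=\|u\|_{2^*}$ and, on $\{\frac12<|x|<2\}$,
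$$
|\Delta U|\le C(1+e^{2t})U+Ce^{\beta t}U^{p-1}\le C_T(1+U^{p-1}).
$$
The estimates in the proof of (c) then bound $U$ on the unit sphere, uniformly in
$t\le T$. That is, $v$ is bounded on $(-\infty,T]\times\Sph$. Now \eqref{eq:cyl}
and \eqref{eq:growth} give $m''\le C_Te^{\beta t}m$ on $(-\infty,T]$. The
argument above, with $\beta$ in place of $2$, shows that $m=0$ there. As $T$ is
arbitrary, $u=0$.
\end{Rem}

\section{Existence of non-radial solutions}\label{sect:6}

In this section $N\ge4$, $g$ is odd, and $Y:=X_\tau\cap X^1_\cO$. Let $\cS$
consist of those $u\in Y$ for which $|u|$ is a radial nonincreasing function of
$x_3$, for a.e.\ $(x_1,x_2)$. We write $w^\sharp$ for the rearrangement in $x_3$.
If $N=2M$, we set $\cS:=Y$ and $w^\sharp:=w$. The subspace $Y$ is closed, and
both $Y$ and $\cS$ are invariant under dilations.

\begin{Lem}\label{L:tau}
The space $X_\tau$ embeds continuously into $H^1(\R^N)$.
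\end{Lem}

\begin{proof}
If $u\in X_\tau$, then $v(t,\cdot)$ has mean zero for a.e.\ $t$. Poincar\'e's
inequality on $\Sph$ and \eqref{eq:xi} give $\int_Zv^2\le C\xi(u)$. By Lemma
\ref{L:space}, $u\in H^1(\R^N)$, and
$\|\nabla u\|_2^2=\xi(u)+a^2\int_Zv^2\le C\xi(u)$.
\end{proof}

\begin{Lem}\label{L:steiner}
Every sequence in $\cS$ that is bounded in $X^1$ has a subsequence converging in
$L^p(\R^N)$.
\end{Lem}

\begin{proof}
We claim that, for $u\in\cS$ and all large $|y|$,
\begin{equation}\label{eq:balls}
\int_{B(y,1)}|u|^p\,dx\le\frac{C}{|y|}\,\|u\|_p^p .
\end{equation}
It is enough to find at least $|y|/C$ disjoint unit balls, on each of which the
integral of $|u|^p$ is at least the one on $B(y,1)$. Choose $i$ with
$|y_i|\ge|y|/2$. If $i\in\{1,2\}$, the $\cO$-orbit of $y$ contains a circle of
radius $|y_i|$, because $M\ge2$, and we centre the balls on this circle. If
$i=3$, put $\omega:=y_3/|y_3|$ and translate $B(y,1)$ by $(0,0,-2j\omega)$, for
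the integers $0\le j\le|y_3|-1$. On $B(y,1)$ we have $x_3\cdot\omega\ge j$, so
$|x_3-2j\omega|\le|x_3|$, and these translations do not decrease $|u|$. This
proves \eqref{eq:balls}.

Let $(u_n)\subset\cS$ be bounded. By Lemma \ref{L:tau} we may assume that
$u_n\weakto u$ in $H^1(\R^N)$, so $z_n:=u_n-u\to0$ in $L^p_{\loc}(\R^N)$. By
\eqref{eq:balls}, the integrals of $|u_n|^p$, and hence of $|u|^p$, over $B(y,1)$
are at most $C/|y|$ for large $|y|$. These two facts give
$$
\varepsilon_n:=\sup_{y\in\R^N}\|z_n\|_{L^p(B(y,1))}\to0 .
$$
Cover $\R^N$ by unit balls $B_j$ with bounded overlap. Sobolev's inequality on
each of them yields
$$
\|z_n\|_p^p\le\varepsilon_n^{p-2}\sum_j\|z_n\|_{L^p(B_j)}^2
\le C\varepsilon_n^{p-2}\|z_n\|_{H^1(\R^N)}^2\to0 .
$$
Thus $u_n\to u$ in $L^p(\R^N)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:2}]
Since $G$ is even, $V$ is positive at
$\zeta_0\operatorname{sgn}(|x_1|-|x_2|)\mathbf 1_{B(0,1)}$. Convolution with a
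radial mollifier preserves the symmetries, so $K(Y)>0$. By Lemma \ref{L:tau},
radial cut-offs and mollifiers also show that $Y\cap C_0^\infty(\R^N)$ is dense
in $Y$. Hence $K(Y)$ is the supremum of $Q(u)$ over all
$u\in Y\cap C_0^\infty(\R^N)$ with $V(u)>0$.

Take such a $u$ and let $\Omega:=\{|x_1|>|x_2|\}$. If $|x_1|=|x_2|$, then
$\tau x$ lies in the $\cO$-orbit of $x$, which forces $u(x)=0$. So
$w:=|u|\mathbf 1_\Omega$ is Lipschitz with compact support, and by symmetry
$$
\xi(u)=2\xi(w),\qquad V(u)=2V(w).
$$
Like $w$, the function $w^\sharp$ is $\cO$-invariant and vanishes outside
$\Omega$, which is disjoint from $\tau\Omega$. Therefore
$\tilde u:=w^\sharp-w^\sharp\circ\tau$ belongs to $\cS$, and by \eqref{eq:rearr}
$$
V(\tilde u)=2V(w^\sharp)=V(u),\qquad\xi(\tilde u)=2\xi(w^\sharp)\le\xi(u).
$$
We have shown that $Q(u)\le Q(\tilde u)$ and $Q(u)=2^{-1/a}Q(w)$. Taking the
supremum over $u$, we obtain
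\begin{equation}\label{eq:KY}
0<K(Y)=K(\cS)\le2^{-1/a}K(X^1).
\end{equation}

By \eqref{eq:KY} and Lemma \ref{L:steiner}, Proposition \ref{P:max} applies to
$Y$ and $\cS$. It gives a critical point $u_1\in\cM\cap Y$ of $J|_Y$, and by
\eqref{eq:ground}
$$
J(u_1)=\inf_{\cM\cap Y}J=\frac1N\big(2^*K(Y)\big)^{-a}
\ge\frac2N\big(2^*K(X^1)\big)^{-a}=2\inf_\cM J>0 .
$$

That $u_1$ is a solution follows from Palais' argument \cite{Palais}. The maps
$u\mapsto-u\circ\tau$ and $u\mapsto u\circ A$, $A\in\cO$, are unitary on $X^1$
and preserve $J$, and $Y$ is the space of their common fixed points. So the
gradient $\nabla J(u_1)$ belongs to $Y$. It is also orthogonal to $Y$, hence it
vanishes.

Finally, $u_1$ is not a ground state because $J(u_1)>J(u_0)$, and it is not
radial because the only radial element of $X_\tau$ is $0$.
\end{proof}

\end{document}
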